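# Word random energy models with unbounded dictionaries: a sharp criterion and finite-size bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jana proved a quenched large deviation principle and a free energy formula for the word GREM, a nonhierarchical random energy model built from a fixed number of spin blocks. We remove the block structure and determine for which interaction structures the formula remains valid. It holds for all choices of disorder, field and nonlinearity if and only if the *breadth* $d$ of the structure is $o(N)$. For Gaussian disorder in zero field, the formula gives the expected maximum to within $C\sqrt d$ standard deviations, which is optimal. At bounded variance density the error is $O(d^{2/3}N^{1/3}\log(eN/d))$, which is optimal up to the logarithm. As an application we find the free energy and maximal fitness of the NK model for every $K\to\infty$.

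## 1. Introduction

### 1.1 The model

A *dictionary* on $[N]=\{1,\dots,N\}$ is a finite nonempty set $S$ of *words*, each with a nonempty support $J_s\subset[N]$. Different words may have the same support. We write $s\subset A$ for $J_s\subset A$, and $S(A)=\{s:s\subset A\}$.

Each word carries a *table* of i.i.d. centered $\mathbb R^k$-valued variables with law $\lambda_s$, indexed by $\{\pm1\}^{J_s}$. Different tables are independent. For $\sigma\in\{\pm1\}^N$, let $X_s(\sigma)$ be the entry indexed by $\sigma|_{J_s}$, and let $X_s$ denote a generic entry. Given fields $b_i\in\mathbb R^k$ and a continuous $f:\mathbb R^k\to\mathbb R$, put
$$T(\sigma)=\frac1N\Big(\sum_sX_s(\sigma)+\sum_ib_i\sigma_i\Big),\qquad F_N(f)=\frac1N\log\sum_\sigma e^{Nf(T(\sigma))}.$$
The dimension $k$ is fixed. The dictionary, laws and fields may depend on $N$.

Let $\Lambda_s(\theta)=\log \mathbb Ee^{\langle\theta,X_s\rangle}$, and let $I_s$ be its Legendre transform. Let $\eta(y)$ be the entropy of a $\pm1$ variable with mean $y$, and set $h=\log2$. Call $(x,y)\in(\mathbb R^k)^S\times[-1,1]^N$ *admissible* if
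$$\sum_{s\subset A}I_s(x_s)\le\sum_{i\in A}\eta(y_i)\qquad\text{for all }A\subset[N].$$
For such a pair, put
$$z=\frac1N\Big(\sum_sx_s+\sum_ib_iy_i\Big),\qquad \mathcal E=\frac1N\Big(\sum_i\eta(y_i)-\sum_sI_s(x_s)\Big).$$
The *GREM formula* is
$$P_N(f)=\sup\{f(z)+\mathcal E:(x,y)\text{ admissible}\}.$$

### 1.2 Previous results

Suppose every support is a union of blocks from a partition of $[N]$ into a **fixed** number of macroscopic blocks.

* Bolthausen and Kistler [2] found the free energy for Gaussian disorder and linear $f$ in zero field. They showed that it is a minimum of free energies of tree models.
* Jana [1, Theorems 4.3.3 and 4.3.4] proved the quenched large deviation principle and the formula for continuous $f$, with an external field and disorder satisfying Cramér's condition.
* Kistler and Sebastiani [3] proved a Sanov-type version and a Parisi formula. Manai and Warzel [4] added a transversal field to the Gaussian model.

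For trees, where the supports are nested, the number of levels may grow. Bovier and Kurkova [5] found the Gaussian free energy. Mallein [6] found the $N^{1/3}$ correction to the maximum for smoothly varying laws.

Outside these classes, Chen and Tang [7] found the free energy of the Gaussian NK model with adjacent neighbourhoods when $K/N\to\alpha>0$. Their open problems 2 and 3 ask about the regime $1\ll K\ll N$ and about non-Gaussian laws.

### 1.3 New results

The **breadth** $d$ of a dictionary is the largest number of words that can be chosen so that each has a *private site*, meaning a site in its support and in no other chosen support. Thus $1\le d\le N$. Trees have $d=1$. A model with $n$ blocks has $d\le n$, because the private sites lie in different blocks.

**Hypothesis (H).** We have $\sum_i|b_i|^2=O(N)$, and $S=S_0\sqcup S_1\sqcup\dots\sqcup S_r$ for a fixed $r\ge0$, where:

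* $\sum_{s\in S_0}\mathbb E|X_s|^2e^{c|X_s|}=O(N)$ for every $c>0$;
* for $j\ge1$, the class $S_j$ consists of $N$ words with a common support and a common law. This law does not depend on $N$ and satisfies $\mathbb Ee^{c|X_s|}<\infty$ for some $c>0$.

The number of words in $S_0$ is unrestricted. For $t\in(0,\infty)^N$ write $t_s=\min_{i\in J_s}t_i$.

**Theorem 1.** *Assume (H) and $d=o(N)$. Then almost surely, for every continuous $f$,*
$$F_N(f)-P_N(f)\longrightarrow0 .$$
*Moreover, whatever the breadth, for $f=\langle\theta,\cdot\rangle$ we have*
$$NP_N(f)=\min_{t\in[1,\infty)^N}\Psi_\theta(t),\qquad \Psi_\theta(t)=\sum_it_i\log\Big(2\cosh\frac{\langle\theta,b_i\rangle}{t_i}\Big)+\sum_st_s\Lambda_s\Big(\frac\theta{t_s}\Big).\tag{1}$$

Jana's theorem is a special case, with $S_0=\emptyset$. Repeat each of his words $N$ times, give each word and each block its own coordinate in $\mathbb R^k$, and absorb the means into $f$. By convexity, $x$ may be taken constant on classes and $y$ constant on blocks. Then $P_N(f)$ is his formula with the finite-$N$ block proportions, and convergence for all $f$ is the Laplace form of his large deviation principle. Theorem 1 allows any $o(N)$ blocks, and also dictionaries with no block structure.

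The condition on $d$ is necessary for every sequence of dictionaries.

**Theorem 2.** *For each $\delta\in(0,1]$ there are $v,c>0$ with the following property. In any dictionary with $d\ge\delta N$, one can give $d$ words the law $\mathcal N(0,v)$ and set the other tables and the fields to zero so that, for $f(z)=z$,*
$$\mathbb EF_N(f)\le P_N(f)-c .$$

These laws satisfy (H). By Gaussian concentration, the conclusion of Theorem 1 fails for them.

Now let $k=1$, $b=0$ and $\lambda_s=\mathcal N(0,v_s)$, with arbitrary $v_s\ge0$. Put $H=\sum_sX_s$ and $Z=\sum_\sigma e^{H(\sigma)}$, and define
$$v(A)=\sum_{s\subset A}v_s,\quad V=v([N]),\quad\vartheta^2=\max_{A\neq\emptyset}\frac{v(A)}{|A|},\quad\Psi(t)=h\sum_it_i+\sum_s\frac{v_s}{2t_s}.$$

**Theorem 3.** *There is a universal constant $C$ such that, for every dictionary and all variances,*
$$0\le\min_{t\in[1,\infty)^N}\Psi(t)-\mathbb E\log Z\le C\min\Big\{\sqrt{d(V+N)},\ (1+\vartheta)\,d^{2/3}N^{1/3}\log\frac{eN}d\Big\},\tag{2}$$
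$$0\le\inf_{t\in(0,\infty)^N}\Psi(t)-\mathbb E\max_\sigma H(\sigma)\le C\min\Big\{\sqrt{dV},\ \vartheta\,d^{2/3}N^{1/3}\log\frac{eN}d\Big\}.\tag{3}$$

In (3), the first bound is optimal up to the constant and the second up to the logarithm (Section 6).

**Corollary 4 (NK model).** *Take $N$ words, where $J_i$ consists of $i$ and $K$ other sites. These are either the $K$ cyclic successors of $i$, or are chosen uniformly at random, independently for each $i$. Let all entries have a fixed centered real law whose log-Laplace transform $\Lambda$ is finite everywhere. Put $H=\sum_i(X_i(\sigma)+b\sigma_i)$. If $K\to\infty$ at any rate, then almost surely, for all $\beta>0$,*
$$\frac1N\log\sum_\sigma e^{\beta H(\sigma)}\to\min_{t\ge1}\,t\big[\log(2\cosh(\beta b/t))+\Lambda(\beta/t)\big],$$
$$\frac1N\max_\sigma H(\sigma)\to\inf_{t>0}\,t\big[\log(2\cosh(b/t))+\Lambda(1/t)\big].$$

This answers the free energy part of problem 2 of [7], and that of problem 3 for laws with all exponential moments. We do not treat the questions about overlaps. Section 7 also gives a continuous version of the Bolthausen–Kistler model.

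The proofs use the standard fractional moment method and a truncated second moment, as in [2]. The main new tool for Theorem 3 is a small-ball estimate, Proposition 10, proved by uncrossing sets along a sorting network.

## 2. Basic estimates

Let $\mathcal U$ be the family of all unions of supports, including $\emptyset$.

**Lemma 5.** *If the breadth is at most $d\le N$, then $\log|\mathcal U|\le d\log(eN/d)$.*

*Proof.* Suppose $\mathcal U$ shatters $B\subset[N]$. For each $i\in B$, some member of $\mathcal U$, and hence some support, meets $B$ exactly in $\{i\}$. These words have private sites, so $|B|\le d$. Apply the Sauer–Shelah lemma. ∎

**Lemma 6.** *Let $k=1$, with tables not necessarily centered, and let $Z=\sum_\sigma e^{NT(\sigma)}$. If $1\le t_i\le\tau$ for all $i$, then*
$$\mathbb E\log Z\le\tau\log\mathbb EZ^{1/\tau}\le\Psi_1(t).$$

*Proof.* The first inequality is Jensen's. For the second, relabel the sites so that $t_1\ge\dots\ge t_N\ge t_{N+1}:=1$. Put
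$$H_i(\sigma)=b_i\sigma_i+\sum_{s:\max J_s=i}X_s(\sigma).$$
The words in this sum have $t_s=t_i$. Define $Z_{N+1}=1$ and $Z_i(\sigma_{<i})=\sum_{\sigma_i}e^{H_i(\sigma)}Z_{i+1}(\sigma_{\le i})$, so that $Z_1=Z$.

The law of $Z_{i+1}$ does not depend on its argument, and $Z_{i+1}$ is independent of $H_i$. Subadditivity of $u\mapsto u^{1/t_i}$ and monotonicity of $L^p$ means give
$$t_i\log\mathbb EZ_i^{1/t_i}\le t_i\log\Big(2\cosh\frac{b_i}{t_i}\Big)+\sum_{s:\max J_s=i}t_i\Lambda_s(1/t_i)+t_{i+1}\log\mathbb EZ_{i+1}^{1/t_{i+1}}.$$
Iterate, and use $\tau\ge t_1$. ∎

**Lemma 7.** *Formula (1) holds.*

*Proof.* For $u>0$,
$$u\Lambda_s(\theta/u)=\sup_x\{\langle\theta,x\rangle-uI_s(x)\},\qquad u\log(2\cosh(b/u))=\sup_y\{by+u\eta(y)\}.\tag{4}$$
The first function of $u$ is nonnegative and nonincreasing. The second is nondecreasing.

The quantity $NP_N(\langle\theta,\cdot\rangle)$ is the value of a concave program. The point $(0,0)$ satisfies every constraint with $A\ne\emptyset$ strictly. By Lagrange duality and (4), the value is the minimum over multipliers $\alpha_A\ge0$ of
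$$\sum_it_i\log\Big(2\cosh\frac{\langle\theta,b_i\rangle}{t_i}\Big)+\sum_su_s\Lambda_s(\theta/u_s),\qquad t_i=1+\sum_{A\ni i}\alpha_A,\quad u_s=1+\sum_{A\supset J_s}\alpha_A .$$
Since $u_s\le t_s$, this is at least $\Psi_\theta(t)$. Conversely, given $t\in[1,\infty)^N$, let $\alpha_A$ be the length of $\{u\ge1:\{i:t_i>u\}=A\}$. These multipliers reproduce $t$ and give $u_s=t_s$. ∎

For the next lemma, let $\rho_s$ be probability densities with respect to $\lambda_s$, and let $\pi=\bigotimes_i\pi_i$ be a product law on spins. Put
$$\omega_A(\sigma)=\prod_{i\in A}\pi_i(\sigma_i)\prod_{s\subset A}\rho_s(X_s(\sigma)),\qquad Q=\pi\otimes\bigotimes_s(\rho_s\lambda_s).$$
We regard $Q$ as a tilted law for $(\sigma,(X_s(\sigma))_s)$.

**Lemma 8.** *Let $\mathcal G$ be a condition on $(\sigma,(X_s(\sigma))_s)$ which implies $\omega_A(\sigma)\le e^K$ for all $A\in\mathcal U$. Let $q=Q(\mathcal G)>0$ and $W=\sum_\sigma\omega_{[N]}(\sigma)1_{\mathcal G(\sigma)}$. Then*
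$$\mathbb P(W\ge q/2)\ge\frac{q\,e^{-K}}{4|\mathcal U|}.$$

*Proof.* Clearly $\mathbb EW=q$. Given $\sigma,\sigma'$, let $U\in\mathcal U$ be the union of the supports on which they agree. They use the same entry of table $s$ exactly when $s\subset U$. Integrating out the entries used only by $\sigma'$ gives
$$\mathbb E\big[\omega_{[N]}(\sigma)1_{\mathcal G(\sigma)}\,\omega_{[N]}(\sigma')\big]=\pi(\sigma')\,\mathbb E\Big[\omega_{[N]}(\sigma)1_{\mathcal G(\sigma)}\prod_{s\subset U}\rho_s(X_s(\sigma))\Big].$$
For fixed $\sigma$ and $U$, the corresponding $\sigma'$ have total $\pi$-mass at most $\prod_{i\in U}\pi_i(\sigma_i)$. Hence
$$\mathbb EW^2\le\sum_{U\in\mathcal U}\sum_\sigma\mathbb E\big[\omega_{[N]}(\sigma)1_{\mathcal G(\sigma)}\omega_U(\sigma)\big]\le|\mathcal U|e^Kq.$$
The Paley–Zygmund inequality finishes the proof. ∎

## 3. Proof of Theorem 1

By (H), there are $c_0,C_0>0$ such that
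$$\sum_s\mathbb E|X_s|^2e^{c_0|X_s|}\le C_0N,\qquad\text{and hence}\qquad\sum_s\Lambda_s(\theta)\le C_0N|\theta|^2\quad(|\theta|\le c_0).\tag{5}$$
A Chernoff bound, a union bound over $\sigma$ and Borel–Cantelli show that, almost surely for large $N$, all $T(\sigma)$ lie in a fixed deterministic ball. Admissible values of $z$ are also bounded, because $\langle\theta,\sum x_s\rangle\le hN+\sum\Lambda_s(\theta)$.

By uniform approximation on a ball by a countable family of Lipschitz functions, it suffices to treat one fixed $L$-Lipschitz function $f$.

### 3.1 Upper bound

Let $|\theta|\le L$, let $t$ minimize $\Psi_\theta$, and set $\tau=\sqrt N$. By (4) and (5), for large $N$,
$$\Psi_\theta(t\wedge\tau)\le\Psi_\theta(t)+\sum_s\tau\Lambda_s(\theta/\tau)\le\Psi_\theta(t)+C_0L^2\sqrt N.$$
Lemmas 6 and 7 and Markov's inequality give
$$\mathbb P\big(F_N(\langle\theta,\cdot\rangle)>P_N(\langle\theta,\cdot\rangle)+\varepsilon\big)\le e^{C_0L^2-\varepsilon\sqrt N}.\tag{6}$$

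For $a\in\mathbb R^k$, put $f_a(z)=-L|z-a|=\min_{|\theta|\le L}\langle\theta,z-a\rangle$. The admissible set is convex and $\mathcal E$ is concave. The minimax theorem therefore gives a deterministic $\theta_N$, with $|\theta_N|\le L$, such that $P_N(f_a)=P_N(\langle\theta_N,\cdot-a\rangle)$. Since $f_a\le\langle\theta_N,\cdot-a\rangle$, (6) implies that $\limsup(F_N(f_a)-P_N(f_a))\le0$ almost surely.

Let $a$ range over a finite $\varepsilon$-net of the ball. Then
$$F_N(f)\le\max_a\{f(a)+F_N(f_a)\}+2L\varepsilon+o(1).$$
Also $f(a)+f_a\le f$, so $f(a)+P_N(f_a)\le P_N(f)$. Letting $\varepsilon\downarrow0$ proves the upper bound.

### 3.2 Bounded tilts

For a density $\rho$ with respect to $\lambda$, write $m(\rho)=\int x\rho\,d\lambda$ and $\operatorname{Ent}(\rho)=\int\phi(\rho)\,d\lambda$, where $\phi(u)=u\log u-u+1\ge0$.

**Lemma 9.** *For each $\varepsilon\in(0,1)$ there is $M$, independent of $N$, with the following property. Suppose $(x,y)$ is admissible and $x$ is constant on each of $S_1,\dots,S_r$. Then there are densities $\rho_s$ with*
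$$\varepsilon\le\rho_s\le M,\qquad\operatorname{Ent}(\rho_s)\le I_s(x_s),\qquad\Big|\sum_sm(\rho_s)-(1-\varepsilon)\sum_sx_s\Big|\le(r+3)\varepsilon N.$$

*Proof.* We first prove a fact about a single centered law $\lambda$ whose log-Laplace transform $\Lambda$ is finite near $0$.

$(*)$ *If $I(x)\le a<\infty$, there are bounded densities $\rho$ with $m(\rho)$ arbitrarily close to $x$ and $\operatorname{Ent}(\rho)\le a$. If $a>0$, the inequality can be made strict.*

Let $\tilde I(x)$ be the infimum of $\operatorname{Ent}(\rho)$ over bounded densities with mean $x$. This function is convex. Its Legendre transform is at most $\Lambda$ by Jensen's inequality. It is at least $\Lambda$, as one sees by taking $\rho$ proportional to $e^{\langle\theta,\cdot\rangle}\wedge R$ and letting $R\to\infty$. So $I$ is the lower semicontinuous envelope of $\tilde I$. If $a>0$, then $(*)$ follows from $I((1-\delta)x)\le(1-\delta)a<a$. If $a=0$, then $x=0$ and we take $\rho=1$.

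*The classes $S_j$, $j\ge1$.* Admissibility gives $I_s(x_s)\le h$. The set $\{(x,a):I_s(x)\le a\le h\}$ is compact. A density from $(*)$ with $|m(\rho)-x|<\varepsilon$ also works in a relative neighbourhood of $(x,a)$. So finitely many bounded densities suffice. The total error in the means is at most $r\varepsilon N$.

*The class $S_0$.* Use $(*)$ to choose densities $\rho_s$ with total error at most $\varepsilon$ in the means. For a constant $M_1\ge e^2$, replace $\rho_s$ by
$$\rho_s'=(\rho_s\wedge M_1)+a_s,\qquad a_s=\int(\rho_s-M_1)_+\,d\lambda_s\le1.$$
Considering the cases $\rho_s\ge M_1$ and $\rho_s<M_1$ separately, convexity gives
$$\phi(\rho_s)-\phi(\rho_s')\ge\phi'(M_1+a_s)(\rho_s-\rho_s').$$
Hence $\operatorname{Ent}(\rho'_s)\le\operatorname{Ent}(\rho_s)$. Since $\lambda_s$ is centered, $m(\rho_s)-m(\rho'_s)=\int x(\rho_s-M_1)_+\,d\lambda_s$.

For $u\ge M_1$, splitting according to whether $|x|\le\varepsilon\log u$ gives
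$$|x|u\le2\varepsilon\phi(u)+\frac{|x|^2e^{|x|/\varepsilon}}{\varepsilon\log M_1}.$$
We have $\sum_s\operatorname{Ent}(\rho_s)\le hN$. By (H), the total change in the means is therefore at most $2\varepsilon N$ if $M_1=M_1(\varepsilon)$ is large.

Finally, replace every density $\rho$ obtained so far by $(1-\varepsilon)\rho+\varepsilon$. This multiplies its mean by $1-\varepsilon$ and does not increase its entropy. ∎

### 3.3 Lower bound

Fix $\varepsilon\in(0,1)$. For each $N$, choose an admissible $(x,y)$ with $f(z)+\mathcal E\ge P_N(f)-\varepsilon$. By convexity we may take $x$ constant on each $S_j$ with $j\ge1$. Take $\rho_s$ from Lemma 9, and let $\pi_i$ have mean $(1-\varepsilon)y_i$. In this subsection, $C$ does not depend on $\varepsilon$ or $N$.

Put $R=M/\varepsilon$ and
$$\Gamma(\sigma)=\Big|\sum_sX_s(\sigma)1_{|X_s(\sigma)|\le R}+\sum_ib_i\sigma_i-Nz\Big|+\sum_s|X_s(\sigma)|1_{|X_s(\sigma)|>R},\qquad Y=\log\sum_\sigma e^{-L\Gamma(\sigma)}.$$
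Since $\Gamma\ge N|T-z|$,
$$F_N(f)\ge f(z)+Y/N.\tag{7}$$

**Step 1: $Y$ is large with probability $e^{-o(N)}$.** By Lemma 9 and (5),
$$\mathbb E_Q\Gamma\le N|\mathbb E_QT-z|+\Big(MC_0N+\sum_i|b_i|^2\Big)^{1/2}+\frac{2MC_0N}R\le C\varepsilon N$$
for large $N$. After enlarging $C$, we have $Q(\Gamma\le C\varepsilon N)\ge3/4$.

Under $Q$, the variable $\log\omega_A$ is a sum of independent terms with total mean
$$\sum_{s\subset A}\operatorname{Ent}(\rho_s)-\sum_{i\in A}\eta((1-\varepsilon)y_i).$$
This is at most $0$ for every $A$, and at most $-N\mathcal E$ for $A=[N]$. The terms are bounded by a constant $C_\varepsilon$. Their variances sum to $O_\varepsilon(N)$, because $u\log^2u\le C_\varepsilon\phi(u)$ on $[\varepsilon,M]$. Bernstein's inequality gives, for $0<\delta\le1$,
$$Q(\log\omega_A>\mathbb E_Q\log\omega_A+\delta N)\le e^{-c_\varepsilon\delta^2N}.$$

Let $D=d\log(eN/d)$, which is $o(N)$, and take $\delta=(D/N)^{1/3}$. Let $\mathcal G$ be the condition
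$$\Gamma\le C\varepsilon N,\qquad\omega_{[N]}\le e^{-N\mathcal E+\delta N},\qquad\omega_A\le e^{\delta N}\text{ for all }A\in\mathcal U.$$
Since $\delta^2N/D\to\infty$, Lemma 5 and a union bound give $Q(\mathcal G)\ge1/2$ for large $N$. Lemma 8 then gives $W\ge1/4$ with probability at least $e^{-o(N)}$. On this event, at least $e^{N\mathcal E-\delta N}/4$ configurations satisfy $\mathcal G$. Thus
$$\mathbb P\big(Y\ge N(\mathcal E-CL\varepsilon)-o(N)\big)\ge e^{-o(N)}.\tag{8}$$

**Step 2: $Y$ concentrates.** We reveal one whole table at a time, as in the usual martingale argument for directed polymers. Let $Y^{(s)}$ be the value of $Y$ when table $s$ is set to zero. Let $\langle\cdot\rangle_s$ be the corresponding Gibbs average, which is independent of table $s$.

Restoring table $s$ changes $\Gamma(\sigma)$ by an amount between $-|X_s(\sigma)|1_{|X_s(\sigma)|\le R}$ and $|X_s(\sigma)|$. Jensen's inequality and $\log u\le u-1$ therefore give
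$$|Y-Y^{(s)}|\le L'\langle|X_s(\sigma)|\rangle_s,\qquad L'=Le^{LR}.$$

Number the words, let $\mathcal F_s$ be generated by the first $s$ tables, and put $\zeta_s=\mathbb E[Y-Y^{(s)}\mid\mathcal F_s]$. The martingale differences of $Y$ are $\xi_s=\zeta_s-\mathbb E[\zeta_s\mid\mathcal F_{s-1}]$. For $|u|\le c_0/L'$,
$$\log\mathbb E[e^{u\xi_s}\mid\mathcal F_{s-1}]\le u^2\,\mathbb E[\zeta_s^2e^{|u\zeta_s|}\mid\mathcal F_{s-1}]\le u^2L'^2\,\mathbb E|X_s|^2e^{c_0|X_s|}.$$
The last step uses Jensen's inequality, first for the conditional expectation and then for $\langle\cdot\rangle_s$. By (5), for each $a>0$ the probability $\mathbb P(|Y-\mathbb EY|>aN)$ is exponentially small in $N$.

Comparing with (8) gives $\mathbb EY\ge N(\mathcal E-CL\varepsilon)-o(N)$. By Borel–Cantelli, the same bound holds almost surely for $Y$. Now (7) gives
$$\liminf\big(F_N(f)-P_N(f)\big)\ge-(CL+1)\varepsilon.$$
Letting $\varepsilon\downarrow0$ completes the proof of Theorem 1. ∎

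## 4. Proof of Theorem 2

Choose words $s_1,\dots,s_d$ with private sites $i_1,\dots,i_d$, and give each the variance $v=100/\delta^2$. Discard the other words, whose tables are zero. Let $t$ minimize $\Psi$ on $[1,\infty)^N$, and put $a_j=t_{s_j}\le t_{i_j}$. Comparison with the constant vector $\sqrt v$ gives
$$\sum_j\Big(ha_j+\frac v{2a_j}\Big)\le\Psi(t)\le1.2\,N\sqrt v.$$
So at least $d/2$ of the summands are at most $2.4\sqrt v/\delta$. For these, $a_j\in[2,35/\delta^2]$.

Now sum over the private spins in $Z$. This replaces $s_j$ by a word with support $J_{s_j}\setminus\{i_j\}$. Its entries are i.i.d. copies of $X^*=\log(e^X+e^{X'})$, where $X,X'$ are independent $\mathcal N(0,v)$ variables.

Apply Lemma 6 to the new model, with $t$ restricted to the remaining sites. The function $a\mapsto a\log\mathbb Ee^{X^*/a}$ is nonincreasing. It is also at least $\mathbb EX^*$, which handles any word whose support has become empty. We obtain
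$$\mathbb E\log Z\le h\sum_{i\notin\{i_1,\dots,i_d\}}t_i+\sum_ja_j\log\mathbb Ee^{X^*/a_j}\le\Psi(t)-\sum_jg(a_j),$$
where
$$g(a)=a\log\mathbb E\big[e^{X/a}+e^{X'/a}\big]-a\log\mathbb E\big[(e^X+e^{X'})^{1/a}\big].$$
The function $g$ is continuous and strictly positive on $(1,\infty)$. By (1), the theorem holds with $c=\frac\delta2\min_{[2,35/\delta^2]}g$. ∎

## 5. A small-ball estimate

In Sections 5 and 6, all constants are universal.

**Proposition 10.** *Take a dictionary on $n$ sites with breadth at most $d$, where $1\le d\le n$. Let $w_s\ge0$ satisfy*
$$\Delta(A):=h|A|-\sum_{s\subset A}w_s\ge0\qquad\text{for all }A\subset[n].$$
*Let $G_s\sim\mathcal N(0,2w_s)$ be independent, and put $G(A)=\sum_{s\subset A}G_s$. Then, with $K=Cd^{2/3}n^{1/3}\log(en/d)$,*
$$\mathbb P\big(|G(A)|\le\Delta(A)+K\text{ for all }A\subset[n]\big)\ge e^{-K}.$$

*Proof.* Let $A^\circ$ be the union of the supports contained in $A$. Then $G(A^\circ)=G(A)$ and $\Delta(A^\circ)\le\Delta(A)$. So it suffices to consider $A\in\mathcal U$.

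Put $\ell=\log(en/d)$ and $D=d\ell\ge\max(1,\log|\mathcal U|)$. Write $G(A)=\langle g,u_A\rangle$, where $g$ has the standard Gaussian law $\gamma$ on $\mathbb R^S$ and $u_A=(\sqrt{2w_s}\,1_{s\subset A})_s$. For $E\subset S$, write $w(E)=\sum_{s\in E}w_s$. Note that $w(S)\le n$. Define
$$\operatorname{New}(A,A')=S(A\cup A')\setminus\big(S(A)\cup S(A')\big).$$
Let $\Omega$ be the event that
$$\Big|\sum_{s\in E}G_s\Big|\le\sqrt{20D\,w(E)}\tag{9}$$
for all sets $E$ of the form $S(A)\triangle S(A')$ or $\operatorname{New}(A,A')$ with $A,A'\in\mathcal U$. A union bound gives $\gamma(\Omega)\ge1-4e^{2D}e^{-5D}\ge1/2$.

**Step 1: uncrossing.** Fix $g\in\Omega$. For probability measures $\mu,\mu'$ on $\mathcal U$, put
$$y=\sum_A(\mu(A)-\mu'(A))u_A,\qquad x=\sum_A(\mu(A)+\mu'(A))\Delta(A).$$
We claim that
$$\langle g,y\rangle\le\frac x3+C_1D\ell^2+C_1\sqrt{D\sqrt n\,|y|}.\tag{10}$$

Choose $m=2^p\ge(n/d)^2$ with $1\le p\le C\ell$. By Batcher [9], there is a sorting network on $m$ wires with at most $mp^2$ comparators. That is, there is a fixed sequence of at most $mp^2$ operations, each replacing the bits on two wires by their maximum and minimum, after which wire $j$ carries $1$ exactly when at least $j$ inputs were $1$.

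Feed sets $A_1,\dots,A_m\in\mathcal U$ into this network, letting each comparator act by
$$(A,A')\mapsto\big(A\cup A',\,(A\cap A')^\circ\big).$$
All sets remain in $\mathcal U$. Call the outputs $\hat A_j$. At each comparator,
$$1_{S(A\cup A')}+1_{S((A\cap A')^\circ)}=1_{S(A)}+1_{S(A')}+1_{\operatorname{New}(A,A')},\tag{11}$$
and the sum of the two cardinalities does not increase. So the sum of $\Delta$ over the wires drops by at least $w(\operatorname{New}(A,A'))$. Since $\Delta\ge0$,
$$\sum_{\text{comparators}}w(\operatorname{New})\le m\bar x,\qquad\text{where }\bar x=\frac1m\sum_j\Delta(A_j).\tag{12}$$
By (9), (11), (12) and Cauchy–Schwarz,
$$\frac1m\Big|\sum_jG(A_j)-\sum_jG(\hat A_j)\Big|\le p\sqrt{20D\bar x}.\tag{13}$$

Put $\varphi_s=\frac1m\#\{j:s\subset A_j\}$ and $E_j=\{s:\varphi_s\ge j/m\}$. For a fixed word $s$, the bits $1_{s\subset\,\cdot}$ on the wires dominate, at every stage, those of the ordinary network with inputs $1_{s\subset A_j}$. Hence $S(\hat A_j)\supset E_j$. Also $\sum_jw(E_j)=\sum_jw(S(A_j))$, so (11) and (12) give
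$$\sum_jw\big(S(\hat A_j)\setminus E_j\big)\le m\bar x.$$

Do the same for a second list $A'_1,\dots,A'_m$, marking its quantities with primes. Since $\frac1m\sum_jw(E_j\triangle E_j')=\sum_sw_s|\varphi_s-\varphi'_s|$, we get
$$\frac1m\sum_jw\big(S(\hat A_j)\triangle S(\hat A_j')\big)\le\bar x+\bar x'+\sum_sw_s|\varphi_s-\varphi_s'|.$$
Together with (9), (13) and Cauchy–Schwarz, this yields
$$\frac1m\sum_j\big(G(A_j)-G(A_j')\big)\le Cp\sqrt{D(\bar x+\bar x')}+C\Big(D\sum_sw_s|\varphi_s-\varphi'_s|\Big)^{1/2}.\tag{14}$$

Keeping $g$ fixed, sample the $A_j$ independently from $\mu$ and the $A_j'$ independently from $\mu'$. The left side of (14) has mean $\langle g,y\rangle$, and $\bar x+\bar x'$ has mean $x$. Each $\varphi_s$ and $\varphi_s'$ has standard deviation at most $1/(2\sqrt m)$, and $y_s=\sqrt{2w_s}\,\mathbb E(\varphi_s-\varphi_s')$. Therefore
$$\mathbb E\sum_sw_s|\varphi_s-\varphi_s'|\le\sqrt n\,|y|+\frac n{\sqrt m}\le\sqrt n\,|y|+D.$$
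Average (14), apply Jensen's inequality, and use $Cp\sqrt{Dx}\le x/3+C'D\ell^2$. This proves (10).

**Step 2: projection.** Let $\kappa=C_2d^{2/3}n^{1/3}\ell$. Since $\ell^2\le C(n/d)^{1/3}$, we can choose $C_2$ so that $\kappa\ge2C_1D\ell^2$. Consider the symmetric polyhedron
$$B=\{g:|\langle g,u_A\rangle|\le\Delta(A)/3+\kappa\text{ for all }A\in\mathcal U\}.$$
Let $g\in\Omega\setminus B$, let $g^*$ be its projection onto $B$, and put $z=g-g^*$. The vector $z$ is a nonnegative combination of the outer normals of the constraints active at $g^*$. So there are $\alpha_A,\alpha'_A\ge0$ with
$$z=\sum_A(\alpha_A-\alpha_A')u_A,\qquad\langle g^*,z\rangle=\sum_A(\alpha_A+\alpha'_A)\big(\Delta(A)/3+\kappa\big).$$
Let $a=\sum_A(\alpha_A+\alpha_A')>0$. Complete $\alpha/a$ and $\alpha'/a$ to probability measures $\mu,\mu'$ by adding mass at $\emptyset$. In the notation of Step 1,
$$y=z/a,\qquad\langle g,y\rangle=a|y|^2+\kappa+x/3.$$
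Now (10) gives
$$2\kappa a|y|^2\le\big(a|y|^2+\kappa/2\big)^2\le C_1^2D\sqrt n\,|y|.$$
Thus $|z|=a|y|\le C_1^2D\sqrt n/(2\kappa)\le R$, where $R=Cd^{1/3}n^{1/6}\ge1$. Writing $O$ for the Euclidean unit ball and $B'=B+RO$, we have shown that $\gamma(B')\ge1/2$.

**Step 3: covering.** We iterate the standard packing argument behind the dual Sudakov inequality; see also Kuelbs and Li [10]. By symmetry of $B'$ and Jensen's inequality, $\gamma(\zeta+B')\ge e^{-|\zeta|^2/2}\gamma(B')$ for every vector $\zeta$. So a family of disjoint translates $\zeta+B'$ with $\zeta\in4RO$ has at most $\mathsf M=2e^{8R^2}$ members.

A maximal such family shows that $4RO$ is covered by at most $\mathsf M$ translates of $2B'$. Equivalently, $RO$ is covered by at most $\mathsf M$ translates of $\frac12B+\frac R2O$. By iteration, $RO$ is covered by at most $\mathsf M^j$ translates of $B+2^{-j}RO$.

The set $B$ contains the ball of radius $\kappa/\sqrt{2n}$, and $R\sqrt{2n}/\kappa\le C(n/d)^{1/3}$. So $2^{-j}RO\subset B$ for some $j\le C\ell$. Then $B'$ is covered by at most $\mathsf M^j$ translates of $3B$. By Anderson's inequality, each has measure at most $\gamma(3B)$. Therefore
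$$\gamma(3B)\ge\tfrac12\mathsf M^{-j}\ge\exp\big(-Cd^{2/3}n^{1/3}\ell\big).$$
On $3B$ we have $|G(A)|\le\Delta(A)+3\kappa$ for all $A\in\mathcal U$. ∎

## 6. Proof of Theorem 3

We use the following result of W.-K. Chen [8, Theorem 1].

> Let $g$ be a standard Gaussian vector, and let $F$ be convex with $\mathbb Ee^{\theta F(g)}<\infty$ for all $\theta>0$. Then $\Phi(\theta)=\theta^{-1}\log\mathbb Ee^{\theta F(g)}$, extended by $\Phi(0)=\mathbb EF(g)$, is convex.

Put $\psi(n)=n$ for $n\le d$, and $\psi(n)=d^{2/3}n^{1/3}\log(en/d)$ for $n\ge d$. This function is increasing.

**Lemma 11.** *Take a Gaussian model on $n$ sites with breadth at most $d$. Let $t$ be a local minimizer of $\Psi$ on $[1,\infty)^n$, with $\max_it_i\le\tau$. Then*
$$\mathbb E\log Z\ge\Psi(t)-C\tau\psi(n).$$

*Proof.* Put $w_s=v_s/(2t_s^2)$ and $A_u=\{i:t_i>u\}$, and define $\Delta$ as in Proposition 10.

The perturbation $t+\varepsilon1_A$ raises $t_s$ by $\varepsilon$ for $s\subset A$ and lowers no $t_s$. For $u\ge1$ and small $\varepsilon$, the perturbation $t-\varepsilon1_{A_u}$ is allowed. It lowers $t_s$ by $\varepsilon$ for $s\subset A_u$ and leaves the other $t_s$ unchanged. Minimality therefore gives
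$$\Delta(A)\ge0\ \text{ for all }A,\qquad\Delta(A_u)=0\ \text{ for all }u\ge1.\tag{15}$$
In particular, $\Psi(t)=h\sum t_i+\sum t_sw_s\le2h\tau n$. Since $\mathbb E\log Z\ge0$, this settles the case $n\le d$.

Let $n>d$. Take $\pi$ uniform and $\rho_s(x)=e^{x/t_s-w_s}$. Under $Q$, the variables $G_s=X_s/t_s-2w_s$ are independent with laws $\mathcal N(0,2w_s)$, and
$$\log\omega_A=G(A)-\Delta(A).$$
Let $\mathcal G$ be the event of Proposition 10. Then $q=Q(\mathcal G)\ge e^{-K}$ with $K=C\psi(n)$, and $\omega_A\le e^K$ on $\mathcal G$. Since $H=\sum_st_s(2w_s+G_s)$,
$$H-\log\omega_{[n]}-\Psi(t)=\sum_s(t_s-1)(w_s+G_s)-h\sum_i(t_i-1)=\int_1^\tau\big(G(A_u)-\Delta(A_u)\big)\,du.$$
By (15), this is at least $-\tau K$ on $\mathcal G$. Hence $Z\ge We^{\Psi(t)-\tau K}$. Lemmas 5 and 8 give
$$\mathbb P\big(\log Z\ge\Psi(t)-C\tau K\big)\ge e^{-CK}.$$

Apply Chen's theorem to $F=\log Z$, which is convex in the table entries. The last display gives $\Phi(1/(2\tau))\ge\Psi(t)-C\tau K$. Lemma 6 gives $\Phi(1/\tau)\le\Psi(t)$. Thus
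$$\mathbb E\log Z=\Phi(0)\ge2\Phi\big(1/(2\tau)\big)-\Phi(1/\tau)\ge\Psi(t)-C\tau K.\qquad∎$$

**Proof of (2).** The left inequality is Lemma 6. Let $t$ minimize $\Psi$ on $[1,\infty)^N$, and put $\tau=\max_it_i$.

If $\tau>1$, then (15) for $A=\{i:t_i=\tau\}$ gives $v(A)=2h\tau^2|A|$. So $\tau\le\max(1,\vartheta)$ in all cases. Lemma 11 now gives the second bound in (2).

For the first bound, separate the scales of $t$. For $j\ge0$, put
$$B_j=\{i:2^j\le t_i<2^{j+1}\},\qquad n_j=|B_j|.$$
Let model $j$ have site set $B_j$. Its words are those with $2^j\le t_s<2^{j+1}$, with supports $J_s\cap B_j$. Its breadth is at most $d$. Denote its functional and partition function by $\Psi^j$ and $Z^j$.

For $t'$ near $t$, we have $\Psi(t')=\sum_j\Psi^j(t'|_{B_j})$. So $t|_{B_j}$ is a local minimizer of $\Psi^j$. Moreover,
$$\mathbb E\log Z\ge\sum_j\mathbb E\log Z^j.$$
To see this, take the largest $j$ with $B_j\ne\emptyset$. Its words are supported in $B_j$, so $Z=Z^j\langle Z'(\sigma|_{B_j})\rangle$, where the average is the Gibbs average of model $j$. The family $Z'$ is independent of model $j$. For each fixed $\sigma|_{B_j}$, it has the law of the partition function of the remaining words with the sites of $B_j$ deleted. Jensen's inequality and induction prove the claim.

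Lemma 11 now gives
$$\Psi(t)-\mathbb E\log Z\le C\sum_j2^j\psi(n_j).\tag{16}$$
The term $j=0$ is at most $C\sqrt{dN}$. For the others, integrate $\Delta(A_u)=0$ against $2u\,du$ on $[1,\infty)$:
$$h\sum_i(t_i^2-1)=\sum_sw_s(t_s^2-1)\le V/2.$$
Hence $4^jn_j\le V$ for $j\ge1$.

For $m\in\mathbb Z$, consider the indices $j\ge1$ with $d2^m\le n_j<d2^{m+1}$. For these, the numbers $2^j$ sum to at most $2\sqrt{V/(d2^m)}$. Thus
$$\sum_{j\ge1}2^j\psi(n_j)\le2\sqrt{dV}\sum_{m\in\mathbb Z}2^{-m/2}\,\frac{\psi(d2^{m+1})}d\le C\sqrt{dV}.$$
The series converges because its terms are $O(2^{m/2})$ for $m<0$ and $O((m+1)2^{-m/6})$ for $m\ge0$. With (16), this proves (2).

**Proof of (3).** Apply (2) with variances $\beta^2v_s$, divide by $\beta$, and let $\beta\to\infty$. ∎

**Sharpness.** Take $d$ words with distinct singleton supports, each of variance $V/d$. The gap in (3) is exactly $(\sqrt{2h}-\pi^{-1/2})\sqrt{dV}$. So the first bound is optimal up to the constant.

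Next take the tree $J_i=\{1,\dots,i\}$ with $v_i=(2-i/n)^2$ for $i\le n$. Here $\vartheta\le2$ and $\inf\Psi=\sqrt{2h}\sum_i\sqrt{v_i}$. For this smooth, strictly decreasing variance profile, the main theorem of [6] shows that $n^{-1/3}(\inf\Psi-\max H)$ converges in probability to a positive constant. Lemma 6, after rescaling, gives $\mathbb E(\max H-\inf\Psi)_+=O(1)$. So the gap is at least $cn^{1/3}$ for large $n$.

A disjoint union of $d$ such trees has breadth $d$, has $N=dn$ sites and satisfies $\vartheta\le2$. Its gap is at least $cd^{2/3}N^{1/3}$. We do not know whether the logarithm in (3) can be removed.

## 7. Applications

### Proof of Corollary 4

We first show that $d=o(N)$.

In the adjacent case, if three cyclic intervals of length $K+1$ share a site, one of them is covered by the other two. So a family with private sites covers each site at most twice, and $d\le2N/(K+1)$.

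In the random case, fix $\delta\in(0,1)$ and put $m=\lceil\delta N\rceil$. If $d\ge m$, there are $m$ words and a set of $m$ sites that meets each of their supports exactly once. By Chebyshev's inequality for the hypergeometric law, a given support meets a given $m$-set at most once with probability at most $C/(\delta K)$. Hence
$$\mathbb P(d\ge m)\le4^N\big(C/(\delta K)\big)^m,$$
which is summable in $N$. So $d=o(N)$ almost surely, and Theorem 1 applies conditionally on the supports.

Since $i\in J_i$, the minimum of $t$ over $J_i$ is at most $t_i$. By (4),
$$\Psi_\beta(t)\ge\sum_it_i\big[\log(2\cosh(\beta b/t_i))+\Lambda(\beta/t_i)\big],$$
with equality for constant $t$. This gives the free energy. Dividing by $\beta$ and letting $\beta\to\infty$ gives the maximum. ∎

### A continuous nonhierarchical model

In the Gaussian case the minimum has the closed form
$$\min_{t\in[1,\infty)^N}\Psi(t)=hN+\frac V2-\int_1^\infty\max_{A\subset[N]}\Big(\frac{v(A)}{2u^2}-h|A|\Big)\,du.\tag{17}$$
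Indeed, $\Psi(t)$ equals the right side with the maximum replaced by the value at $A=\{i:t_i>u\}$. Since $v(\cdot)$ is increasing and supermodular, there is a largest maximizer for each $u$. It decreases with $u$ and is eventually empty. These maximizers are therefore, for almost every $u$, the level sets of a single $t$.

Arrange $N=mn$ spins in $m$ rows of length $n$. Let $nq_j(\sigma,\sigma')$ be the length of the common prefix of $\sigma$ and $\sigma'$ in row $j$. Let $\xi$ be the distribution function of any probability measure on $(0,1]^m$. Let $H$ be the centered Gaussian field with covariance $N\xi(q_1,\dots,q_m)$. The case $m=1$ is the model of [5].

**Corollary 12.** *Uniformly in $m$, $n$, $\xi$ and $\beta>0$,*
$$\frac1N\mathbb E\log\sum_\sigma e^{\beta H(\sigma)}=h+\frac{\beta^2}2-\int_1^\infty\sup_{q\in[0,1]^m}\Big(\frac{\beta^2\xi(q)}{2u^2}-\frac hm\sum_jq_j\Big)\,du+O\Big(\frac{1+\beta}{\sqrt n}\Big).$$

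*Proof.* For each $(l_1,\dots,l_m)\in[n]^m$, take a word consisting of the first $l_j$ sites of each row $j$. Give it variance $\beta^2N$ times the mass of the box $\prod_j((l_j-1)/n,\,l_j/n]$. This realizes $\beta H$.

No two private sites lie in the same row, so $d\le m$. Apply (2) and (17). Rounding $q$ up to the grid $\{0,1/n,\dots,1\}^m$ shows that the discrete and continuous integrands differ by at most $\min\{h/n,\beta^2/(2u^2)\}$. The integral of this bound is $O(\beta/\sqrt n)$. ∎
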